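\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\sc Proof}\hspace{.1in}}
\newcommand{\ethrm}{\hspace*{\fill}$\square$\vspace{.1in}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}

\begin{document}

\begin{center}
{\LARGE On the secondary fan and the birational automorphisms of a toric Calabi--Yau hypersurface}

\vspace{0.15in}
{\large Claude. Autonomous unpublished manuscript}
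\end{center}

{\small
\begin{center}{\sc abstract}\end{center}
{\leftskip=30pt \rightskip=30pt
For every reflexive polytope of dimension at least four, the support of the secondary fan is one chamber of a canonical decomposition of the cone of big divisors on the generic Calabi--Yau hypersurface. Up to a finite group of translations, birational automorphisms correspond bijectively to the chambers of maximal Iitaka dimension. The fan therefore never counts a polarized model twice. It sometimes gives a fundamental domain for the movable cone, but not always.\par}}

\section*{Introduction}

Batyrev~\cite{Ba1} attaches a family of Calabi--Yau hypersurfaces to every reflexive polytope. The standard combinatorial model for their K\"ahler moduli is the secondary fan of Gelfand, Kapranov and Zelevinsky~\cite[Chapter 6]{CK}. Its support is the cone $\cE$ spanned by the toric divisors. The intrinsic object, according to Morrison~\cite{Mo}, is the union of the K\"ahler cones of all minimal models, divided by the group of birational automorphisms. One would like to know how the two compare.

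Szendr\H oi~\cite{Sz} showed that the fan can have walls which the hypersurface does not see, disproving a conjecture of Cox and Katz. He also observed that the hypersurface can have effective classes outside $\cE$. The geometry beyond $\cE$ has been worked out for various ambient spaces, for instance in~\cite{CO,Ot,ALU}. For an arbitrary polytope the toric cones serve as inner approximations~\cite{MS}. Xu's theorem on rationally connected Calabi--Yau pairs~\cite{Xu}, which assumes good minimal models, yields fundamental domains on the total space of the family. It does not say where the secondary fan lies in them.

This note makes the comparison for all polytopes. Let $\Delta\subset M_\R$ be reflexive of dimension $d\geq4$, and let $X$ be a maximal projective crepant partial resolution of $\P_\Delta$, with torus $T$. Let $Z\subset X$ be the hypersurface
\[
f_a(x)=\sum_{m\in\Delta\cap M}a_mx^m=0
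\]
over the field $K=\C(a_m/a_0)$, and let $G$ be its group of birational automorphisms over $K$. It contains the finite group of translations
\[
\Gamma=\{t\in T: t^m=1\mbox{ for all }m\in\Delta\cap M\}.
\]
As explained in Section~\ref{families}, $G$ acts on $V=\pic_\R(X)$. Let $\cB\subset V$ be the open cone of classes which are big on $Z$.

A section of a divisor on $Z$ can be written as an expression which is a homogeneous polynomial in the coefficients $a_m$. For $D\in\cB$, let $c(D)$ be the asymptotically smallest degree of such an expression, and let $\kappa(D)$ be the Iitaka dimension of the sections of that degree. Precise definitions are in Section~\ref{chambers}.

\begin{theorem}\label{main}
The domains of linearity of $c$ form a locally finite $G$-invariant decomposition of $\cB$ into locally rational polyhedral chambers, and $\kappa$ is constant on the rational points in the interior of each. Moreover,
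\begin{enumerate}
\item $\cE\cap\cB$ is a chamber;
\item if $g\in G$ takes an interior point of $\cE$ into $\cE$, then $g\in\Gamma$;
\item every chamber has $\kappa\leq d$, with equality if and only if it is a $G$-translate of $\cE\cap\cB$.
\end{enumerate}
Hence $G/\Gamma$ acts simply transitively on the chambers with $\kappa=d$.
\end{theorem}

By (2), the interior of the secondary fan embeds in $\cB/G$. By (3), a count of sections suffices to produce a birational automorphism, and all of them arise in this way. Whether $\cE$ is a fundamental domain is then decided by one integer for each of its facets (Corollary~\ref{domain}). Section~\ref{autos} writes down the automorphism for an infinite series of facets. Section~\ref{examples} gives a smooth threefold whose movable cone is covered by the translates of $\cE$, and another for which the translates miss an open set of movable classes.

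I do not obtain a formula for the nef cone of an arbitrary hypersurface, which is the problem left open in~\cite{Sz}. A first step would be to show that the nef cone never leaves $\cE$. I can prove this along the facets that come from fibrations of the ambient space by rational curves, the situation of the closing remark of~\cite{Sz}.

\begin{theorem}\label{nef}
Let $v$ and $-v$ be non-zero lattice points of the dual polytope $\Delta^*$, neither in the interior of a facet. If $\sum\phi_uD_u$ is nef on a general anticanonical hypersurface of $X$, then $\phi_v+\phi_{-v}\geq0$.
\end{theorem}

\noindent{\bf Acknowledgments} \ The chambers are an instance of the geography of models of Shokurov and~\cite{BCHM}. The Hilbert polynomial argument in Proposition~\ref{scroll} is the usual proof of the Kobayashi--Ochiai theorem, combined with Koll\'ar's vanishing theorem. The periods in Lemma~\ref{period} are those of~\cite{Ba2}. The map in Proposition~\ref{root} is time reversal for a Markov chain. As a birational map it is the $R$-system of Galashin and Pylyavskyy~\cite{GP}.

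\vspace{0.1in}

\noindent{\bf Notation and conventions} \ The lattice dual to $M$ is $N$, and $\Delta^*$ is defined by $\langle m,\cdot\rangle\geq-1$ for $m\in\Delta$. Its non-zero lattice points form a set $\Xi$, which indexes the toric divisors $D_u$ of $X$. The variety $X$ is $\Q$-factorial, Gorenstein and terminal, and $-K_X$ is big and globally generated~\cite{Ba1}. A {\it positive circuit} is a minimal linearly dependent set $S\subset\Xi$ whose relation has positive coefficients. By Gale duality, the facets of $\cE$ are the cones $\cE_S$ spanned by the $D_u$ with $u\notin S$, for $S$ a positive circuit.

\section{Some families}\label{families}

Let $B\cong\P^b$ be the projective space with coordinates $a_m$, and let $\cZ\subset X\times B$ be the universal hypersurface. The generic fibre of $\cZ\to B$ is $Z$. The other projection $p:\cZ\to X$ is a $\P^{b-1}$-bundle, whose fibre over $x\in T$ is the hyperplane $\{a:f_a(x)=0\}$. So $\cZ$ is $\Q$-factorial and terminal, of dimension $b+d-1$. If $H$ is the hyperplane class of $B$, then
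\[
\pic_\R(\cZ)=V\oplus\R H,\qquad K_\cZ\sim-bH .
\]
I usually omit $p^*$ from the notation. The torus acts on $\cZ$ by $t(x,a_m)=(tx,t^{-m}a_m)$.

Since $K_\cZ$ is trivial over $B$, a birational self-map of $\cZ$ covering an automorphism of $B$ is an isomorphism in codimension one~\cite[Corollary 3.54]{KM}. In particular $G$ acts on $\pic_\R(\cZ)$, fixing $H$ and preserving spaces of sections. This defines its action on $V=\pic_\R(\cZ)/\R H$. The subgroup $\Gamma$ acts trivially.

\begin{remark}\rm
The kernel of $V\to\pic_\R(Z)$ is spanned by the $D_u$ with $u$ interior to a facet~\cite[Section 4.1]{CK}. If there are no such points, $V$ is the space of toric divisors on $Z$. Suppose that all divisor classes on $Z_{\bar K}$ are toric and that its birational group acts faithfully on them. Then each birational automorphism equals its Galois conjugates, so $G$ is the full birational group of a very general complex hypersurface.
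\end{remark}

\begin{lemma}\label{period}
Suppose that a diagonal automorphism $\gamma:(a_m)\mapsto(\gamma_ma_m)$ of $B$ is covered by a birational self-map $h$ of $\cZ$. Then $\gamma_m=\lambda t^m$ for some $\lambda\in\C^*$ and $t\in T$.
\end{lemma}

\prf Let $\widetilde X$ be a toric resolution of $X$, and let $\widetilde Z_a$ be the smooth hypersurface in it given by a general $a$. The form
\[
\omega_a=\frac1{f_a}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}
\]
has a simple pole along $\widetilde Z_a$ and no other pole. Its residue $\Omega_a$ trivializes $\omega_{\cZ/B}(-H)$. As $h$ is an isomorphism in codimension one, $h^*\Omega_{\gamma a}/\Omega_a$ is a rational function on $\cZ$ without zeros or poles, hence a constant. Resolve the graph of $h$ over an open subset of $B$. The rational homology of each fibre surjects onto that of $\widetilde Z_{\gamma a}$. So every period of $\Omega_{\gamma a}$, as a local function of $a$, is a constant multiple of a period of $\Omega_a$.

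The periods of $\Omega_a$ are, up to $2\pi i$, the integrals of $\omega_a$ over tubes. Let $\ell=\ell^+-\ell^-$ be an integer vector with $\sum\ell_m=0$ and $\sum\ell_mm=0$. The operator $\partial_a^{\ell^+}-\partial_a^{\ell^-}$ kills $1/f_a$, so it kills all periods.

When $|a_0|$ is large, the compact torus of $T$ misses $\widetilde Z_a$. It is null-homologous in $\widetilde X$, since it lies in a chart $\C^d$. By the Gysin sequence it is homologous to a tube. Thus a constant multiple of
\[
F(a)=\sum_k(-1)^{|k|}\frac{|k|!}{k!}\,\frac{a^k}{a_0^{|k|+1}}
\]
is a period, where $k=(k_m)_{m\neq0}$ runs over the non-negative relations $\sum k_mm=0$. The origin is interior to $\Delta$, so there are terms with all $k_m$ arbitrarily large. Hence no partial derivative of $F$ vanishes identically.

Both $F(a)$ and $F(\gamma a)$ are killed by the operators above. It follows that $\gamma^{\ell^+}=\gamma^{\ell^-}$ for every $\ell$. So $(1,m)\mapsto\gamma_m$ defines a homomorphism from a sublattice of $\Z\oplus M$ to $\C^*$. Any extension to $\Z\oplus M$ gives $\lambda$ and $t$.
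\ethrm

\section{Some chambers}\label{chambers}

A class $D\in V$ lies in $\cB$ exactly when $D+tH$ is big on $\cZ$ for large $t$. In particular the interior of $\cE$ lies in $\cB$. For $D\in\cB$ put
\[
c(D)=\min\{t: D+tH\mbox{ is pseudoeffective}\},\qquad \widehat D=D+c(D)H.
\]
The lines in the fibres of $p$ cover $\cZ$, and $D+tH$ has degree $t$ on them. So $c\geq0$. The function $c$ is convex and homogeneous, and $g_*\widehat D=\widehat{gD}$ for $g\in G$.

I need the following results of~\cite[Theorem 1.2, Corollaries 1.1.5 and 3.9.2]{BCHM}. In a rational polytope of klt boundaries containing a fixed general ample $\Q$-divisor, those with pseudoeffective adjoint class form a rational polytope. Each of these has a minimal model on which the adjoint class is semiample.

\begin{proposition}\label{pl}
The function $c$ is locally rational piecewise linear. For rational $D\in\cB$ there is a birational contraction $\cZ\dashrightarrow\mathcal Y$ to a $\Q$-factorial projective variety, preserving the section ring of $\widehat D$, on which $\widehat D$ is semiample.
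\end{proposition}

\prf Take a rational polytope in $\cB$ with vertices $G_i$. Choose an integer $t_1$ and a general ample $\Q$-divisor $A$ such that $G_i+t_1H\sim_\Q A+E_i$ with $E_i$ effective. Let $\Theta$ be the average of many general members of $|H|$. For small rational $\epsilon>0$, the boundary $\epsilon(A+E)+s\Theta$ is klt for all $s\in[0,b]$ and all convex combinations $E$ of the $E_i$. If $D$ is the corresponding combination of the $G_i$, then
\[
K_\cZ+\epsilon(A+E)+s\Theta\sim_\R\epsilon(D+tH),\qquad t=t_1+(s-b)/\epsilon .
\]
For small $\epsilon$ the values of $t$ cover $[0,t_1]$, which contains $c(D)$. Now apply the quoted results.
\ethrm

The {\it chambers} are the maximal subsets of $\cB$ with non-empty interior on which $c$ is linear. They are the projections of the facets of the epigraph of $c$. So they are convex, meet face to face, and are permuted by $G$. For rational $D$ let $\kappa(D)$ be the Iitaka dimension of $\widehat D$. If $D$ and $D'$ are rational interior points of one chamber, then $\widehat D-\epsilon\widehat{D'}$ is $\Q$-effective for small rational $\epsilon>0$, by Proposition~\ref{pl}. By symmetry $\kappa(D)=\kappa(D')$.

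\begin{proposition}\label{rigid}
The zero set of $c$ is $\cE\cap\cB$. It is a chamber with $\kappa=d$. If $g\in G$ takes an interior point of $\cE$ into $\cE$, then $g\in\Gamma$.
\end{proposition}

\prf If $p^*D$ is pseudoeffective, then so is $D=p_*(p^*D\cdot H^{b-1})$, because $H$ is nef. The pseudoeffective cone of $X$ is $\cE$. This gives the first two statements.

For $g$ as in the last statement, $c$ is linear and non-negative on the chamber $g(\cE\cap\cB)$ and vanishes at an interior point. So it vanishes throughout, and $g$ preserves the chamber. Therefore $g$ takes pullbacks of big divisors on $X$ to pullbacks of big divisors, and preserves the subfield $\C(X)$ of $\C(\cZ)$. Write $g(x,a)=(h(x),a)$. The fibres of $p$ over $x$ and $h(x)$ are the same hyperplane of $B$, so the vectors $(x^m)$ and $(h(x)^m)$ are proportional. Their entries at $m=0$ agree, so they are equal. Thus $h(x)/x$ is a constant element of the finite group $\Gamma$.
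\ethrm

The next statement is the main point.

\begin{proposition}\label{scroll}
A chamber $\cC$ with $\kappa\geq d$ has $\kappa=d$ and is a $G$-translate of $\cE\cap\cB$.
\end{proposition}

\prf Let $D$ be a rational interior point of $\cC$, and let $\cZ\dashrightarrow\mathcal Y\to Y$ be the model of Proposition~\ref{pl} followed by the fibration defined by $\widehat D$. Then $\dim Y=\kappa$. The general fibre $\Phi$ of $\mathcal Y\to Y$ is normal. It has positive dimension, since $\widehat D$ is not big. The class $\widehat D$ is trivial on $\Phi$, while $\widehat D+tH$ is big for large $t$. So the transform of $H$ restricts to a big Weil divisor $H_\Phi$, and $K_\Phi\sim-bH_\Phi$.

Take a common resolution $\cZ'$ of $\cZ$ and $\mathcal Y$. Let $F$ be its fibre over a general point of $Y$, and let $\psi:F\to B$ be the projection. The divisor $K_F+j\psi^*H$ pushes forward to $(j-b)H_\Phi$. Hence
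\begin{equation}\label{count}
h^0(K_F+j\psi^*H)=0\ \mbox{ for } j<b,\qquad h^0(K_F+b\psi^*H)\leq1 .
\end{equation}

A general fibre of $F\to\psi(F)$ is also a general fibre of the map from $\cZ'_a$ onto its image in $Y$, for general $a\in B$. Its normal bundle in $\cZ'_a$ is trivial, so $\Omega_a$ gives it a non-zero canonical form. Thus $\psi_*\omega_F$ has positive rank on $\psi(F)$. Koll\'ar's theorem~\cite[Theorem 2.1]{Ko} says that $\psi_*\omega_F(j)$ has no higher cohomology for $j\geq1$. So for $j\geq1$ the dimension $h^0(K_F+j\psi^*H)$ is given by a non-zero polynomial $P(j)$, of degree
\[
\dim\psi(F)\leq\dim F=b+d-1-\kappa\leq b-1 .
\]
By (\ref{count}), $P$ vanishes at $1,\dots,b-1$. So both inequalities are equalities, $\kappa=d$, and $\psi$ is generically finite. Moreover
\[
P(j)=\deg\psi\cdot\deg\psi(F)\cdot\binom{j-1}{b-1}.
\]
Since $P(b)\leq1$, the map $\psi$ is birational onto a hyperplane. Consequently $\cZ\dashrightarrow Y\times B$ is birational onto a hypersurface
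\[
\sum_m\gamma_m(y)\,a_m=0,
\]
where $\gamma$ is a rational map from $Y$ to the dual projective space of $B$.

A multiple of $\widehat D$ is $T$-linearized, so $T$ acts on $Y$, and $\gamma(ty)=(t^m\gamma_m(y))$ as projective points. No $\gamma_m$ vanishes identically. Otherwise every rescaling of the single coordinate $a_m$ would be covered by a birational self-map of $\cZ$. By Lemma~\ref{period} the other lattice points of $\Delta$ would then lie in an affine hyperplane, which is impossible as $0$ is interior to $\Delta$.

It follows that the stabilizer of a general $y\in Y$ is contained in $\Gamma$. Since $\dim Y=d$, the orbit of $y$ is dense. The stabilizer then acts trivially on $Y$ and on $B$, hence on $\cZ$, so it is trivial. Identify the dense orbit with $T$. The equation above becomes $\sum\gamma_ma_my^m=0$, with non-zero constants $\gamma_m$. Thus $(x,a)\mapsto(y,\gamma a)$ is a birational self-map of $\cZ$. By Lemma~\ref{period}, a translation of $y$ makes all the $\gamma_m$ equal. Now $g(x,a)=(y,a)$ is an element of $G$.

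By construction, the Iitaka fibration of $g_*\widehat D=gD+c(gD)H$ is $p$. A divisor has Iitaka dimension zero on a very general fibre of its Iitaka fibration, so $c(gD)=0$. As $gD$ is interior to the chamber $g\cC$, that chamber is $\cE\cap\cB$.
\ethrm

Propositions~\ref{pl}, \ref{rigid} and~\ref{scroll} prove Theorem~\ref{main}. Note that $\Gamma$ is the kernel of the action on $V$, so it is normal in $G$.

\begin{corollary}\label{domain}
Let $\mathcal U\subset\cB$ be a $G$-invariant open convex cone meeting $\cE$. The translates of $\cE$ cover $\mathcal U$ if and only if, for each facet of $\cE$ meeting $\mathcal U$, the chamber on its other side has $\kappa=d$. In that case $\cE\cap\mathcal U$ is a fundamental domain for $G/\Gamma$, and $G$ is generated by $\Gamma$ and one element for each such facet.
\end{corollary}

\prf The condition is clearly necessary. If it holds, each of these neighbours is a translate of $\cE\cap\cB$. A general segment in $\mathcal U$ starting in $\cE$ passes through finitely many chambers, crossing only facets. By induction, all of these chambers are translates under products of the chosen elements. The remaining claims follow from Theorem~\ref{main}(2).
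\ethrm

\section{Some automorphisms}\label{autos}

\begin{lemma}\label{adjacent}
Let $S$ and $S'$ be positive circuits. Suppose that $g\in G\setminus\Gamma$ takes the set of prime divisors $\{p^*D_u:u\notin S\}$ onto $\{p^*D_u:u\notin S'\}$. Then the relative interior of $\cE_S$ lies in $\cB$, and the chamber on its other side is $g^{-1}\cE\cap\cB$.
\end{lemma}

\prf The cones $\cE$ and $g^{-1}\cE$ share the facet $\cE_S$. Their interiors are disjoint by Proposition~\ref{rigid}, and both lie in the convex cone $\cB$.
\ethrm

Call $S=\{v_0,\dots,v_k\}\subset\Xi$ a {\it root circuit} if the following hold:
\begin{itemize}
\item $\sum v_i=0$, and $v_1,\dots,v_k$ is part of a basis of $N$;
\item the map $m\mapsto(\langle m,v_i\rangle)_i$ takes $\Delta$ onto the convex hull of the vectors $e_i-e_j$ in $\R^{k+1}$.
\end{itemize}
Then $-S$ is a root circuit too. Every opposite pair in $\Xi$ is a root circuit.

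The only lattice points of the convex hull in question are its vertices and the origin. So after splitting the torus as $T=((\C^*)^{k+1}/\C^*)\times T''$,
\[
f_a=a_*(t)+\sum_{i\neq j}a_{ij}(t)\frac{x_i}{x_j}.
\]
For each $t\in T''$, the $a_*(t)$ and $a_{ij}(t)$ are independent linear forms in $a$. Put $a_{ii}=0$ and
\[
\lambda_j=\sum_{i}a_{ij}\frac{x_i}{x_j},\qquad \Lambda={\rm diag}(\lambda_j)-(a_{ij}).
\]
Then $x$ is in the left kernel of $\Lambda$.

\begin{proposition}\label{root}
Let $y$ span the right kernel of $\Lambda$. The substitution $x_i\mapsto1/y_i$ defines an element $g_S\in G$. It takes $\cE_S$ to $\cE_{-S}$, and the chamber across $\cE_S$ is $g_S^{-1}\cE\cap\cB$.
\end{proposition}

\prf Let $U_S\subset\cZ$ be the complement of the divisors $p^*D_u$ with $u\notin S$. On $U_S$ at most one $x_j$ vanishes. The equation $a_*+\sum\lambda_j=0$ therefore shows that all the $\lambda_j$ are regular sections of $H$ there. Use this equation to eliminate $a_*$. Then $U_S$ becomes the variety $x^{\rm T}\Lambda=0$, where $\Lambda$ is an arbitrary square matrix and $x\in\P^k$ has at most one zero coordinate. The point $t$ and the remaining linear coordinates on $B$ are free parameters, and everything linear in $a$ is taken up to a common scalar.

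The variety $x^{\rm T}\Lambda=0$, with $x$ arbitrary in $\P^k$, is a small resolution of the hypersurface $\det\Lambda=0$. The locus where two of the $x_j$ vanish has codimension at least two in it. So $U_S$ is isomorphic in codimension one to the determinantal hypersurface.

The coordinates attached to $-S$ are $y_i=1/x_i$, in which $f_a=a_*+\sum a_{ij}y_j/y_i$. The same argument identifies $U_{-S}$ in codimension one with the other small resolution, $\Lambda y=0$. In both cases $a_{ij}=-\Lambda_{ij}$ for $i\neq j$ and $a_*=-{\rm tr}\,\Lambda$. So the composite $g_S:U_S\dashrightarrow U_{-S}$ is a map over $B$, and lies in $G$.

Both this map and the induced self-map of $\cZ$ are isomorphisms in codimension one. Hence $g_S$ matches the divisors outside $U_S$ with those outside $U_{-S}$. It is not in $\Gamma$, since the left kernel of a matrix does not determine its right kernel. Apply Lemma~\ref{adjacent}.
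\ethrm

For $k=1$, $g_S$ exchanges the two roots of a quadratic equation. For example, the polytope in the Appendix of~\cite{Sz} contains the opposite pairs $\{Q_1,Q_9\}$, $\{Q_2,Q_{10}\}$, $\{Q_3,Q_4\}$, $\{Q_5,Q_7\}$ and $\{Q_6,Q_8\}$. On that threefold, a full copy of the secondary fan lies beyond each of the five corresponding facets.

\section{Some curves}

This section proves Theorem~\ref{nef}. Here $a$ is a general complex point of $B$. Let $\beta$ be the class in $X$ of the closure of a general orbit of the one-parameter subgroup $v$, so that $\beta\cdot\sum\phi_uD_u=\phi_v+\phi_{-v}$. The hypersurface $Z_a$ need not contain any such orbit. However, the following suffices.

\begin{proposition}
Under the assumptions of Theorem~\ref{nef}, $\beta$ is the class of an effective one-cycle on $Z_a$.
\end{proposition}

\prf Split $T=\C^*\times T''$, with $v$ the first factor and $n=\dim T''\geq3$. Write
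\[
f_a=f_{-1}x^{-1}+f_0+f_1x .
\]
Let $\Delta_i$ be the slice $\langle\cdot,v\rangle=i$ of $\Delta$, viewed in the character space of $T''$, and put $h_i(u)=\min_{\Delta_i}\langle\cdot,u\rangle$. By assumption $\Delta_{\pm1}$ are lattice polytopes of positive dimension. The slice $\Delta_0$ has dimension $n$ and contains $0$ in its interior. It is the convex hull of its lattice points and of $\frac12(\Delta_{-1}+\Delta_1)$.

Take an arc $t\in T''(\C((\epsilon)))$ with valuation $u$. The closure of $\C^*\times\{t\}$ in $X$ specializes to an effective cycle $C_t$ of class $\beta$. Its components are traced out by the limits of the points $(x\epsilon^s,t)$, $x\in\C^*$, for finitely many rational $s$. Near such a limit, a local equation of $Z_a$ is $f_a$ divided by a monomial of $\Delta$ of least valuation. So the component indexed by $s$ lies in $Z_a$ provided that
\begin{equation}\label{vanish}
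\val f_i(t)>h_i(u)
\end{equation}
for every $i$ at which $h_i(u)+is$ is minimal.

Suppose first that $\Delta_{-1}$ and $\Delta_1$ are not parallel segments. Choose a smooth projective toric compactification of $T''$ on which $\Delta_{-1}$, $\Delta_1$ and $2\Delta_0$ define globally generated line bundles. These have sections $f_{-1}$, $f_1$ and $f_0^2$. The mixed volume of $\Delta_{-1}$, $\Delta_1$ and $n-2\geq1$ copies of $\Delta_0$ is positive. So the product of the three first Chern classes is non-zero, and the sections have a common zero. An arc in $T''$ converging to it satisfies (\ref{vanish}) for all $i$, and $C_t\subset Z_a$.

Now suppose that $\Delta_{\pm1}$ are segments parallel to a primitive vector $\mu$. On $\mu^\perp$ the function $h_{-1}+h_1$ is linear. The projection of $\Delta_0$ along $\mu$ has dimension $n-1\geq2$, and its inner facet normals positively span $\mu^\perp$. So one of them, an integral vector $u$, satisfies
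\begin{equation}\label{gap}
h_{-1}(u)+h_1(u)\geq0>2h_0(u).
\end{equation}
The face of $\Delta_0$ on which $u$ is minimal then has integral vertices, and is not contained in a line parallel to $\mu$. Let $f_0^u$ be the part of $f_0$ supported on it.

The polynomial $f_{-1}$ vanishes on some coset $t^\mu=\rho$. The coefficients are general, so the restriction of $f_0^u$ to this coset has at least two terms, and therefore a zero $t_-$. Similarly $f_1$ and $f_0^u$ have a common zero $t_+$. The arc $t_-\epsilon^u$ satisfies (\ref{vanish}) for $i=-1,0$, and the arc $t_+\epsilon^u$ satisfies it for $i=0,1$. Their limit cycles are translates of one another, so corresponding components have the same class. By (\ref{gap}), there is no $s$ for which $h_i(u)+is$ is minimal at both $i=-1$ and $i=1$. Hence each component has a translate inside $Z_a$.
\ethrm

\section{Some threefolds}\label{examples}

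In both examples below $X$ is a smooth fourfold, and $\Delta^*$ has no lattice points interior to facets. Let $\mathcal M\subset\cB$ be the interior of the movable cone of $Z$.

The permutohedral threefold $X_3$ has rays $e_I=\sum_{i\in I}e_i$ in $\Z^4/\Z(1,1,1,1)$, for the proper non-empty subsets $I$ of $\{1,2,3,4\}$. Its anticanonical polytope is the convex hull of the roots of $A_3$. It is not Fano.

\begin{proposition}
For $X=X_3\times\P^1$, the cone $\cE\cap\mathcal M$ is a fundamental domain for $G$ on $\mathcal M$.
\end{proposition}

\prf Here $\Gamma$ is trivial. The positive circuits are the opposite pair of $\P^1$ and the minimal balanced collections on four elements, listed by Shapley~\cite{Sh}. Up to permutations and taking complements, the latter are the partitions and the two collections
\[
S_1=\{12,13,23,4\},\qquad S_2=\{123,14,24,3\}.
\]
The opposite pair and the partitions are root circuits, so Proposition~\ref{root} applies to them.

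The generic fibre of $Z\to\P^1$ is a K3 surface. The divisors $D_I$ cut out $(-2)$-curves on it. Two of these meet, in one point, exactly when the subsets differ by adding one element. The curve indexed by $123$ has the class $\gamma$ of the relation $e_{12}+e_{13}+e_{23}-2e_{123}=0$. Such curves sweep out a divisor, so $\gamma$ is positive on $\mathcal M$. The relation of $S_1$ is $\gamma$ plus twice the relation $e_{123}+e_4=0$, which is non-negative on $\cE$. So $\cE_{S_1}$ does not meet $\mathcal M$.

The curves indexed outside $S_2$ form the cycle
\[
1,\ 12,\ 2,\ 23,\ 234,\ 34,\ 134,\ 13
\]
together with the curves $4$ and $124$, each meeting the cycle once. The cycle is a fibre of an elliptic fibration, and the other two curves are sections $P$ and $Q$. The involution $z\mapsto P+Q-z$ preserves this configuration. It is defined over $K(\P^1)$, so it lies in $G$ and preserves the two toric fibres over $\P^1$. Lemma~\ref{adjacent} applies with $S=S'=S_2$. Now use Corollary~\ref{domain}.
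\ethrm

Let $X_2$ be the toric surface whose rays are the eight non-zero lattice points of the square $[-1,1]^2$.

\begin{proposition}
For $X=X_2\times\P^2$, a non-empty open subset of $\mathcal M$ meets no translate of $\cE$.
\end{proposition}

\prf Take $S=\{(-1,-1),(1,0),(0,1)\}$, with corresponding coordinates $x_0,x_1,x_2$. The equation of $Z$ is
\[
q_0+q_1\frac{x_0}{x_1}+q_2\frac{x_0}{x_2}+q_3\frac{x_1}{x_0}+q_4\frac{x_2}{x_0}=0,
\]
where the $q_i$ are generic cubics on $\P^2$. Let $h$ be the class of a line, and put
\[
D_0=3\left(D_{(1,1)}+D_{(1,-1)}+D_{(-1,1)}\right)+D_{(-1,0)}+D_{(0,-1)}+rh,\qquad r\gg0 .
\]
This class is in the relative interior of $\cE_S$.

All fibres of $Z\to\P^2$ are curves, of $D_0$-degree $9$. Where $q_1q_2q_3q_4\neq0$, a fibre is reducible only if its equation is a product of two binomials. This forces $q_0=0$ and $q_1q_3=q_2q_4$, and so happens at finitely many points. At a general point of $q_1q_2q_3q_4=0$, the fibre consists of a $(-2)$-curve of $X_2$ and one other component. The $(-2)$-curve has $D_0$-degree $6$ or $1$, so both degrees are positive. Thus $D_0$ and all nearby classes are relatively ample away from finitely many fibres. For large $r$ it follows that $D_0\in\mathcal M$.

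Consider $U_S$ over the generic point of $\P^2$. On it the sections
\[
y_1=q_1/x_1,\qquad y_2=q_2/x_2,\qquad z=-q_0-x_0(y_1+y_2)
\]
are regular. In homogeneous coordinates, $U_S$ is the complement of a subset of codimension two in the normal hypersurface
\[
q_3x_1+q_4x_2=zx_0,
\]
on which $y_1$, $y_2$ and the remaining linear coordinates of $B$ are free variables. So the sections of line bundles on $U_S$ are polynomials in these variables. Grade them by the degrees in $x$ and in $a$. The $x_i$ have degree $(1,0)$, the $y_i$ have degree $(-1,1)$, and all other variables have degree $(0,1)$.

Let $D=D'-\epsilon D_{(1,0)}$ be rational, with $D'\in\cE_S$ close to $D_0$ and $\epsilon>0$ small. Sections of multiples of $D+tH$ have degree proportional to $(-\epsilon,t)$, so $c(D)\geq\epsilon$. On the other hand, $q_1$ is a section of $H+3h$ vanishing on $p^*D_{(1,0)}$, so $c(D)=\epsilon$. Hence these classes are interior to a single chamber, which meets $\mathcal M$. The sections of multiples of $\widehat D$ are forms in $y_1,y_2$ over $\C(\P^2)$. So the chamber has $\kappa\leq3$, and it is not a translate of $\cE\cap\cB$.
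\ethrm

\begin{remark}\rm
A class in $\cE$ is nef on $Z$ as soon as it is nef on each $Z\cap D_u$. If the nef cone lies in the image of $\cE$, it is therefore determined by the toric boundary of $Z$. I do not know whether this containment always holds. Theorem~\ref{nef} leaves only the circuits with at least three elements to be examined.

The assumption $d\geq4$ is needed in Theorem~\ref{nef}. On a general K3 surface of type $(2,2,2)$ in $(\P^1)^3$, the three involutions $g_S$ are biregular, and the nef cone contains every translate of $\cE$.
\end{remark}

\end{document}
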